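\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remarks}

\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\seq}{\subseteq}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title[Meets and joins in weak order]{On Dyer's formulae for meets and joins in weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer expressed meets and joins in the weak order of an arbitrary Coxeter group through the $2$-closure operator on its root system. This note obtains both formulae, together with the semilattice property, from one short argument which uses only the signs of roots and elementary convexity. The argument also shows that a set of elements has a join whenever the $2$-closure of the union of their inversion sets is finite, answering a question of Dyer.
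\end{abstract}

\maketitle

\section*{Introduction}

The weak order of a Coxeter group $W$ compares elements by inclusion of their inversion sets. Bj\"orner \cite{Bj} proved that it is a complete meet semilattice. Dyer \cite[Theorem 1.5]{Dy} made this explicit: the inversion set of a join is the $2$-closure of the union of the given inversion sets, and the same rule, applied to complements, gives the meet.

The two formulae have separate proofs in \cite{Dy}. Joins are treated in \cite[\S5]{Dy} by an induction, modelled on one in \cite{BEZ}, which starts from cosets of rank two parabolic subgroups. For infinite $W$ there is no longest element to exchange meets with joins, and the meet formula takes more work \cite[\S\S6--7]{Dy}. It depends on maximal dihedral reflection subgroups, the Bruhat graphs of their cosets, a generation theorem for $2$-closure, and a further induction involving small Bruhat intervals.

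The proof given here needs none of these tools, and is the same for meets as for joins. For joins, it runs as follows. Take a longest element $z$ whose inversion set lies in the closure. If one of the given elements is not below $z$, then one of its inversions is an extreme non-inversion of $z$. Reflecting $z$ in that root increases its length and keeps its inversion set inside the closure, which is a contradiction. For meets, one interchanges inversions with non-inversions and takes a shortest element.

Dyer's is the only earlier proof known to me which gives both formulae for all $W$. For finite $W$, see also \cite[Theorem 5.5]{BEZ}, which uses convex closure, and \cite{Re}. Extensions to infinite biclosed sets are found in \cite{BS} for affine groups and in \cite{Rk3} for rank three. The closest precedents for the individual steps below are \cite[Theorem 1.8]{Dy} and an argument of Gao, Peng and Xu \cite[Proposition 3.1]{GPX}. Both of these rely on the theorem to be proved here; they are compared with the present argument in the Remarks in \ref{ss:reflect} and \ref{ss:proof}.

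Section \ref{S:statement} lists the textbook facts which are assumed and states the theorem. Section \ref{S:roots} proves two lemmas, from which the theorem is deduced in Section \ref{S:proof}. Section \ref{S:variants} notes that the proof applies to a range of other closure operators.

\section{Statement of results}\label{S:statement}

\subsection{Roots and inversion sets}\label{ss:roots}
Let $(W,S)$ be a Coxeter system, of finite or infinite rank, with length function $l$. Let $\Phi$ be a based root system for it in the sense of \cite{BD}, for instance the standard one of \cite{Hum}. Thus $\Phi$ is a $W$-stable subset of a real vector space with a $W$-invariant symmetric bilinear form. Each root $\beta$ satisfies $\pair{\beta,\beta}=1$, and its reflection $s_\beta\in W$ acts by $s_\beta(v)=v-2\pair{v,\beta}\beta$. Let $\Phi_+$ be the set of positive roots, and for $w\in W$ put
\[
\Phi_w:=\Phi_+\cap w(-\Phi_+),\qquad \Phi'_w:=\Phi_+\cap w(\Phi_+).
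\]
The following facts are standard; see \cite[5.4--5.7]{Hum} and \cite[\S3]{BD}.
\begin{itemize}
\item[(R1)] $\Phi$ is the disjoint union of $\Phi_+$ and $-\Phi_+$. Distinct positive roots are not proportional. A non-negative linear combination of positive roots is zero only if all its coefficients are zero.
\item[(R2)] $|\Phi_w|=l(w)$. One has $l(s_\beta w)<l(w)$ for $\beta\in\Phi_w$, and $l(s_\beta w)>l(w)$ for $\beta\in\Phi'_w$.
\end{itemize}

\subsection{Weak order}\label{ss:weak}
Write $x\le y$ when $l(x)+l(x^{-1}y)=l(y)$. This partial order is the (right) weak order. All that is needed about it is the description \cite[Proposition 3.1.3]{BB}:
\begin{equation}\label{eq:weak}
x\le y\iff \Phi_x\seq\Phi_y\iff \Phi'_y\seq\Phi'_x.
\end{equation}

\subsection{Closed sets and convex sets}\label{ss:closed}
For $\Gamma\seq\Phi$, let $\cone(\Gamma)$ be the set of finite non-negative linear combinations of elements of $\Gamma$, with $\cone(\emptyset)=\{0\}$. Call $\Gamma$ \emph{closed} if $\Phi\cap\cone(\{\alpha,\beta\})\seq\Gamma$ for all $\alpha,\beta\in\Gamma$, and \emph{convex} if $\Phi\cap\cone(\Gamma)=\Gamma$. The \emph{$2$-closure} $\ol\Gamma$ is the smallest closed set containing $\Gamma$.

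Convex sets are closed, and intersections of convex sets are convex. By (R1), $\Phi_+$ is convex. Hence so are $\pm w(\Phi_+)$, $\Phi_w$ and $\Phi'_w$, for all $w\in W$.

\subsection{The formulae for join and meet}\label{ss:main}
The result to be proved is the following.

\begin{thm*}
Let $X$ be a non-empty subset of $W$.
\begin{itemize}
\item[(a)] The following are equivalent: $X$ has a join; $X$ has an upper bound; the set $\ol{\bigcup_{x\in X}\Phi_x}$ is finite. When they hold, the join $z$ of $X$ satisfies $\Phi_z=\ol{\bigcup_{x\in X}\Phi_x}$.
\item[(b)] $X$ has a meet $z$, and $\Phi'_z=\ol{\bigcup_{x\in X}\Phi'_x}$.
\end{itemize}
In particular, $(W,\le)$ is a complete meet semilattice.
\end{thm*}

\begin{rem*}
Without the third condition in (a), this is \cite[Theorem 1.5]{Dy}. Whether that condition implies the other two is left open in \cite[Remarks 1.5]{Dy}. The question is discussed by Hohlweg and Labb\'e \cite{HL}, who give a different criterion for the existence of joins in terms of the imaginary cone. I know of no earlier answer for general $W$.
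\end{rem*}

\section{Indecomposable roots}\label{S:roots}

Let $B\seq\Phi_+$. Say that $\beta\in B$ is \emph{indecomposable in $B$} if a relation $c\beta=\gamma+\delta$, with $c>0$ and $\gamma,\delta\in B$, forces $\gamma=\delta=\beta$.

\subsection{Existence of indecomposable roots}\label{ss:exist}
The first Lemma is a form of the familiar fact that an irredundant generator of a pointed cone spans an extreme ray.

\begin{lem*}
Let $B,D\seq\Phi_+$, where $D$ is convex and $B\sm D$ is finite and non-empty. Then some root of $B\sm D$ is indecomposable in $B$.
\end{lem*}

\begin{proof}
As $B\sm D$ is finite, there is a set $G$ which is minimal subject to $B\cap D\seq G\seq B$ and $\cone(G)=\cone(B)$. If $G\seq D$, then convexity gives $B\seq D$, which is false. So choose $\beta\in G\sm D$, and put $C:=\cone(G\sm\{\beta\})$. By minimality, $\beta\notin C$.

Suppose that $c\beta=\gamma+\delta$ with $\gamma,\delta\in B$. Write $\gamma=p\beta+u$ and $\delta=q\beta+v$, where $p,q\ge0$ and $u,v\in C$. Then $(c-p-q)\beta=u+v\in C$, so $c\le p+q$. Applying (R1) to the relation $(p+q-c)\beta+u+v=0$ gives $u=v=0$, and hence $\gamma=\delta=\beta$.
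\end{proof}

\subsection{Reflection in an indecomposable root}\label{ss:reflect}
To treat joins and meets together, fix a sign $\epsilon$ and put
\[
P_w:=\epsilon\, w(\Phi_+),\qquad A_w:=\Phi_+\cap P_w,\qquad B_w:=\Phi_+\cap(-P_w)=\Phi_+\sm A_w.
\]
Thus $(A_w,B_w)=(\Phi_w,\Phi'_w)$ if $\epsilon=-$, and $(A_w,B_w)=(\Phi'_w,\Phi_w)$ if $\epsilon=+$.

\begin{lem*}
Let $z\in W$ and let $\beta$ be indecomposable in $B_z$. Then
\[
A_{s_\beta z}\seq\ol{A_z\cup\{\beta\}}.
\]
\end{lem*}

\begin{proof}
Let $\gamma\in A_{s_\beta z}$. One may assume that $\gamma\notin A_z\cup\{\beta\}$, so that $\gamma\in B_z\sm\{\beta\}$. The root $\delta:=s_\beta(\gamma)$ lies in $P_z$, and
\[
\gamma=\delta+c\beta,\qquad c:=2\pair{\gamma,\beta}.
\]
The convex set $-P_z$ contains $\gamma$ and $\beta$ but not $\delta=\gamma-c\beta$. Therefore $c>0$. If $\delta$ were negative, then $-\delta\in B_z$, and $c\beta=\gamma+(-\delta)$ would contradict the indecomposability of $\beta$. So $\delta$ is positive, that is, $\delta\in A_z$. Hence $\gamma=\delta+c\beta\in\ol{A_z\cup\{\beta\}}$.
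\end{proof}

\begin{rem*}
When $l(s_\beta z)=l(z)\pm1$, this inclusion occurs in Dyer's proof of \cite[Theorem 1.8]{Dy}, where it is obtained by restriction to maximal dihedral reflection subgroups. The two hypotheses are linked by his result \cite[Proposition 3.6]{DyCone} that the roots with $l(s_\beta z)=l(z)\pm1$ span the extreme rays of $\cone(\Phi_z)$ and $\cone(\Phi'_z)$; see also \cite{DH} and, for Weyl groups, \cite{En}. Working with indecomposability throughout makes both that result and the dihedral reduction unnecessary.
\end{rem*}

\section{Closure, joins and meets}\label{S:proof}

\subsection{Proof of Theorem \ref{ss:main}}\label{ss:proof}
Take $\epsilon=-$ for (a) and $\epsilon=+$ for (b), and put
\[
K:=\ol{\textstyle\bigcup_{x\in X}A_x},\qquad Z:=\{\,w\in W\mid A_w\seq K\,\}.
\]
In (a), a join is an upper bound, and if $w$ is an upper bound then $K$ lies in the finite closed set $\Phi_w$. So assume in (a) that $K$ is finite; it remains to produce the join.

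The set $Z$ contains $X$, so it is non-empty. In (a), choose $z\in Z$ of maximal length, as is possible since $l(w)\le|K|$ for $w\in Z$. In (b), choose $z\in Z$ of minimal length.

Suppose that $A_x\not\seq A_z$ for some $x\in X$. Then $B_z\sm B_x=A_x\sm A_z$ is non-empty, and it is finite because it lies in $\Phi_x\cup\Phi_z$. Since $B_x$ is convex, Lemma \ref{ss:exist} gives a root $\beta\in A_x\seq K$ which is indecomposable in $B_z$. By Lemma \ref{ss:reflect},
\[
A_{s_\beta z}\seq\ol{A_z\cup\{\beta\}}\seq K,
\]
so $s_\beta z\in Z$. But $\beta\in B_z$, so by (R2) the element $s_\beta z$ is longer than $z$ in (a) and shorter than $z$ in (b). This contradicts the choice of $z$.

Hence $\bigcup_{x\in X}A_x\seq A_z\seq K$. As $A_z$ is closed, $A_z=K$. Finally, for any $w\in W$, the closed set $A_w$ contains all $A_x$ with $x\in X$ if and only if it contains $K=A_z$. By \eqref{eq:weak}, this says that $z$ is the join of $X$ in (a) and the meet of $X$ in (b). \qed

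\begin{rem*}
(1) The passage from $z$ to $s_\beta z$ need not be monotone in weak order. For example, let $W$ be of type $A_2$ with $S=\{s,t\}$, and consider the join of $s$ and $t$. Start from $z=s$. The simple root $\alpha_t$ is indecomposable in $\Phi'_s$, and reflecting in it gives $ts$, with $\Phi_{ts}=\{\alpha_t,\alpha_s+\alpha_t\}$. The root $\alpha_s$ has been lost, but the length has grown. Reflecting in $\alpha_s$ then gives the join $sts$.

(2) An extremal choice of length is also used in \cite[Proposition 3.1]{GPX}, to show that if $\Gamma\seq\Phi_x$ for some $x$ and $\Phi_+\sm\Gamma$ is closed, then $\ol\Gamma$ is an inversion set. There an element $z$ is replaced by $z\wedge s_\beta z$, on the strength of \cite[Lemma 1.7 and Theorem 1.8]{Dy}; the latter is deduced in \cite{Dy} from the join and meet formulae. That proposition and its cofinite counterpart \cite[Theorem 7.1]{Dy} concern general sets with closed complement, and are not reproved here.
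\end{rem*}

\section{Other closure operators}\label{S:variants}

\subsection{Closure under obtuse reflections}\label{ss:variants}
Call $\Gamma\seq\Phi_+$ \emph{$r$-closed} if $s_\beta(\delta)\in\Gamma$ whenever $\beta,\delta\in\Gamma$ and $\pair{\delta,\beta}<0$. Let $r(\Gamma)$ be the smallest $r$-closed set containing $\Gamma$, and let $d(\Gamma):=\Phi\cap\cone(\Gamma)$. Then $r(\Gamma)\seq\ol\Gamma\seq d(\Gamma)$. The first inclusion can be strict, as two orthogonal positive roots in type $B_2$ show.

\begin{prop*}
Let $\kappa$ be a closure operator on $\Phi_+$ with $r(\Gamma)\seq\kappa(\Gamma)\seq d(\Gamma)$ for all $\Gamma\seq\Phi_+$. Then Theorem \ref{ss:main} holds with $\kappa$ in place of $2$-closure.
\end{prop*}

\begin{proof}
The argument in \ref{ss:proof} needs only two properties of the closure operator: that each $A_w$ is closed, and that Lemma \ref{ss:reflect} holds. The first is true for $\kappa$ since $d(A_w)=A_w$. For the second, the proof of the Lemma writes each $\gamma\in A_{s_\beta z}\sm(A_z\cup\{\beta\})$ as $s_\beta(\delta)$, with $\delta\in A_z$ and $\pair{\delta,\beta}=-c/2<0$. So $A_{s_\beta z}\seq r(A_z\cup\{\beta\})\seq\kappa(A_z\cup\{\beta\})$.
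\end{proof}

\begin{rem*}
Taking $\kappa=d$ recovers the join and meet formulae of \cite[Proposition 11.6]{Dy}. For a finite crystallographic root system, identified with $\Phi$ by rescaling, one may take for $\kappa$ the closure under those sums of two roots which are roots. Indeed, a set closed under such sums is $r$-closed, because the root string $\delta,\delta+\beta,\dots,s_\beta(\delta)$ is unbroken. This recovers \cite[Proposition 11.3]{Dy}.
\end{rem*}

\begin{thebibliography}{99}

\bibitem{Rk3}
G.~Barkley, C.~Defant, P.~Hersh, J.~McCammond, T.~McConville and D.~E. Speyer.
\newblock Extended weak order in all rank three Coxeter groups.
\newblock arXiv:2610.38849, 2026.

\bibitem{BS}
G.~Barkley and D.~E. Speyer.
\newblock Affine extended weak order is a lattice.
\newblock arXiv:2311.05737, 2023.

\bibitem{Bj}
A.~Bj\"orner.
\newblock Orderings of Coxeter groups.
\newblock In {\em Combinatorics and algebra}, volume 34 of {\em Contemp. Math.}, pages 175--195. Amer. Math. Soc., 1984.

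\bibitem{BB}
A.~Bj\"orner and F.~Brenti.
\newblock {\em Combinatorics of Coxeter groups}.
\newblock Springer, New York, 2005.

\bibitem{BEZ}
A.~Bj\"orner, P.~H. Edelman and G.~M. Ziegler.
\newblock Hyperplane arrangements with a lattice of regions.
\newblock {\em Discrete Comput. Geom.}, 5:263--288, 1990.

\bibitem{BD}
C.~Bonnaf\'e and M.~Dyer.
\newblock Semidirect product decomposition of Coxeter groups.
\newblock {\em Comm. Algebra}, 38:1549--1574, 2010.

\bibitem{DyCone}
M.~Dyer.
\newblock Bruhat intervals, polyhedral cones and Kazhdan--Lusztig--Stanley polynomials.
\newblock {\em Math. Z.}, 215:223--236, 1994.

\bibitem{Dy}
M.~Dyer.
\newblock On the weak order of Coxeter groups.
\newblock {\em Canad. J. Math.}, 71:299--336, 2019. arXiv:1108.5557.

\bibitem{DH}
M.~Dyer and C.~Hohlweg.
\newblock Small roots, low elements, and the weak order in Coxeter groups.
\newblock {\em Adv. Math.}, 301:739--784, 2016.

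\bibitem{En}
H.~Enomoto.
\newblock Bruhat inversions in Weyl groups and torsion-free classes over preprojective algebras.
\newblock arXiv:2002.09205, 2020.

\bibitem{GPX}
Y.~Gao, Y.~Peng and H.~Xu.
\newblock Bounded joins of biclosed sets.
\newblock arXiv:2609.27253, 2026.

\bibitem{HL}
C.~Hohlweg and J.-P. Labb\'e.
\newblock On inversion sets and the weak order in Coxeter groups.
\newblock {\em European J. Combin.}, 55:1--19, 2016.

\bibitem{Hum}
J.~E. Humphreys.
\newblock {\em Reflection groups and Coxeter groups}.
\newblock Cambridge University Press, Cambridge, 1990.

\bibitem{Re}
N.~Reading.
\newblock Finite Coxeter groups and the weak order.
\newblock In {\em Lattice theory: special topics and applications, Vol.~2}, Chapter 10. Birkh\"auser, 2016.

\end{thebibliography}
\end{document}
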